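\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{Symplectic juggling varieties and invariant forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Lanini, Micheli and P\"utz introduced degenerations $X(k,2n)^{sp}$ of
the symplectic Grassmannians. Their main theorem gives a cellular decomposition
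of these varieties, their dimension and the number of their irreducible
components. We show that the theorem is false in its stated generality, and we
prove each of its assertions in the exact range where it holds. First, we give
a short proof of the cellular decomposition for all $k$ and $n$, by varying the
form instead of the subrepresentation. Second, we show that the stated number
of components is correct if and only if $k\le2$ or $k=n$. Third, we show that
the stated dimension is correct if and only if $k\le3$, $k=n$ or $(k,n)=(4,5)$.
\end{abstract}

\maketitle

\section{Introduction}

The juggling variety $X(k,N)$ is a quiver Grassmannian for the cyclic quiver
on $N$ vertices which degenerates $\mathrm{Gr}(k,N)$. It occurs in the theory
of local models \cite{Go01}, and its cells were described in quiver terms in
\cite{FLP1,FLP2}. For $N=2n$ and $1\le k\le n$, Feigin, Lanini, Micheli and
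P\"utz \cite{FLMP} introduced the subvariety $X(k,2n)^{sp}$ of isotropic
points. It degenerates the symplectic Grassmannian, whose dimension and Euler
characteristic are
\[
D=D(k,n)=k(2n-k)-\binom k2,\qquad \chi=2^k\binom nk .
\]
Their main theorem \cite[Theorem~1, restated as Theorem~4.14]{FLMP} makes four
assertions.
\begin{itemize}
\item[(a)] Every nonempty intersection of $X(k,2n)^{sp}$ with a cell of
$X(k,2n)$ is an affine space.
\item[(b)] Among these intersections, those of largest dimension come from
cells of largest dimension of $X(k,2n)$.
\item[(c)] $X(k,2n)^{sp}$ has dimension $D$.
\item[(d)] $X(k,2n)^{sp}$ has $\chi$ irreducible components.
\end{itemize}

This statement cannot be proved at full strength, because it is false. The
variety $X(3,8)^{sp}$ contains, besides the $32$ expected components of
dimension $12$, a product of two complete flag varieties of $\bC^4$, also of
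dimension $12$. This is checked by hand in Example~\ref{ex:38}. It agrees with
the appendix of \cite{FLMP}, where the Poincar\'e polynomial of $X(3,8)^{sp}$
is listed with leading term $33t^{12}$.

We therefore treat the four assertions separately. The cells $C_w$ of
$X(k,2n)$ are labeled by juggling patterns $w$. The numbers $\inv(w)$ and
$c(w)$ below count certain pairs of integers, the inversions and the links
of~$w$.

\begin{theoremA}[Theorem~\ref{thm:cells}]
Assertion \textup{(a)} holds for all $k$ and $n$. If the intersection
$C_w\cap X(k,2n)^{sp}$ is nonempty, its dimension is $\inv(w)-c(w)$.
\end{theoremA}

The proof rests on one observation: isotropy is a linear condition on the
form. Moving a coordinate point by an automorphism amounts to moving the form,
and the map from automorphisms to forms is a submersion. So the intersection
is smooth. A torus contracts it to a point, so it is an affine space. This
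replaces both the solution of the equations of the symplectic automorphism
group and the counting of symplectic mutations in \cite{FLMP}. The proof given
there identifies each intersection with an orbit of that group, and this
identification already fails for $X(1,4)^{sp}$ (Remark~\ref{rem:orbit}).

\begin{theoremA}[Theorems~\ref{thm:positive} and \ref{thm:components}]
Each of \textup{(b)} and \textup{(d)} holds if and only if $k\le2$ or $k=n$.
In these cases all four assertions hold.
\end{theoremA}

\begin{theoremA}[Theorem~\ref{thm:dimension}]
Assertion \textup{(c)} holds if and only if $k\le3$, $k=n$ or $(k,n)=(4,5)$.
For $k\ge3$ and $n\ge2k-2$ one has $\dim X(k,2n)^{sp}=D+k(k-3)/2$.
\end{theoremA}

The degeneration is conjectured in \cite{FLMP} to be flat. Since the fibers of
a flat projective family over a line have equal dimension, this fails whenever
(c) does. We leave open the description of all components for $3\le k<n$.

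Let us indicate what is taken from earlier work. The only result on quiver
Grassmannians that we use is the type $A$ cell decomposition with its closure
order (Theorem~\ref{thm:typeA}). No result of \cite{FLMP} is used. The case
$k=n$ is known from the theory of local models \cite{KR,Go03}, and its cells
were studied further by Micheli \cite{Mi}. Our proof in that case combines a
square root argument going back to \cite{MWZ}, whose relevance is noted in
\cite{Mi}, with the pairs of mutations of \cite[Section~4]{FLMP}. Restricting
the whole space of compatible forms to a subrepresentation is close to the
method of Osserman and Teixidor i Bigas \cite{OT} for linked Grassmannians.
The contraction argument is a special case of \cite{BB}, and the encoding of
patterns by affine permutations comes from \cite{KLS}.

Section~\ref{sec:background} fixes notation and collects the type $A$ facts.
Section~\ref{sec:forms} introduces invariant forms and proves the cellular
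decomposition. Section~\ref{sec:properties} proves (b)--(d) for $k\le2$ and for
$k=n$. Section~\ref{sec:top} constructs the counterexamples and completes the
classification. Appendix~\ref{app} lists the data for one example.

\section{Background}\label{sec:background}

\subsection{Juggling patterns and juggling variety}
Varieties are complex and reduced. We put $N=2n$, write $\equiv$ for congruence
modulo $N$, and let $\langle m\rangle\in[1,N]$ be the representative of $m$
modulo $N$.

Let $U=\bigoplus_{i\in\bZ_N}U^{(i)}$, where $U^{(i)}$ has basis
$e^{(i)}_1,\dots,e^{(i)}_N$. Let $\tau e^{(i)}_j=e^{(i+1)}_{j+1}$ for $j<N$ and
$\tau e^{(i)}_N=0$. The variety $X=X(k,N)$ consists of the $\tau$-stable graded
subspaces $V=\bigoplus V_i$ with $\dim V_i=k$ for all $i$. We write $\End(U)$
for the algebra of graded endomorphisms commuting with $\tau$, and $G$ for its
group of units.

We relabel the basis. For integers $i<x\le i+N$ put
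$\ep^{(i)}_x=e^{(i)}_{N+1+i-x}$. Then $\ep^{(i+N)}_{x+N}=\ep^{(i)}_x$, and
$\tau$ acts by
\[
\ep_x^{(x-N)}\mapsto\ep_x^{(x-N+1)}\mapsto\dots\mapsto\ep_x^{(x-1)}\mapsto0 .
\]
We call this chain the \emph{string} $x$. It depends only on $x$ modulo $N$. An
element $g\in\End(U)$ is given by choosing freely the image of the first vector
of each string. Thus
\begin{equation}\label{eq:g}
g\,\ep_y^{(i)}=\sum_{i<x\le y}g_{x,y}\,\ep_x^{(i)},
\end{equation}
with arbitrary scalars $g_{x,y}=g_{x+N,y+N}$ for $y-N<x\le y$. It lies in $G$
when all $g_{y,y}$ are nonzero.

\begin{dfn}
A \emph{$(k,N)$-pattern} is a bijection $w\colon\bZ\to\bZ$ with
$w(x+N)=w(x)+N$ such that the \emph{lengths} $\ell(x)=x-w(x)$ lie in $[0,N]$
and have average $k$. The string $x$ is \emph{empty} if $\ell(x)=0$ and
\emph{full} if $\ell(x)=N$. A pattern is \emph{maximal} if every string is
empty or full.
\end{dfn}

Put $S_i=\{x: w(x)\le i<x\}\subset[i+1,i+N]$. If $w(i)=i$, then $S_i=S_{i-1}$.
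Otherwise $S_i$ is obtained from $S_{i-1}$ by replacing its least element $i$
by $w^{-1}(i)>i$. Hence every $S_i$ has $k$ elements, and the vectors
$\ep_x^{(i)}$ with $x\in S_i$ span a point $p_w\in X$. It contains the last
$\ell(x)$ vectors of the string $x$, and all coordinate points of $X$ are of
this form. The corresponding juggling pattern in the notation of \cite{FLMP} is
$J_i=\{N+1+i-x: x\in S_i\}$.

\begin{thm}[\cite{FLP1}; {\cite[Theorem~2, Corollary~4.7]{FLP2}}]\label{thm:typeA}
The orbits $C_w=G\,p_w$ are affine spaces and partition $X$. One has
$C_w\subset\overline{C_{w'}}$ if and only if, for all $i$ and $j$, the $j$-th
smallest element of $S_i$ is at most the $j$-th smallest element of $S'_i$.
\end{thm}

By \eqref{eq:g}, a point $V$ lies in $C_w$ exactly when each $S_i$ is the set
of largest indices of the nonzero vectors of $V_i$. An \emph{inversion} of $w$
is a pair $x<y$ with $w(x)>w(y)$, taken up to simultaneous translation by $N$.
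The stabilizer of $p_w$ is defined by the vanishing of $g_{x,y}$ for all
inversions, so $\dim C_w$ is their number $\inv(w)$. For maximal $w$ this
number is $k(N-k)$.

\subsection{Mutations}
We call a pair $(x,y)$ \emph{mutable} for $w$ if
\begin{equation}\label{eq:mutable}
y-N\le w(x)<w(y)\le x<y .
\end{equation}
Exchanging the values of $w$ at $x$ and $y$, periodically, then gives a
pattern $w'$. For $u\in\bC$, modify the basis of $p_w$ by
\begin{equation}\label{eq:deform}
\ep_x^{(i)}\ \rightsquigarrow\ \ep_x^{(i)}+u\,\ep_y^{(i)}\qquad(w(x)\le i<x).
\end{equation}
The new basis spans a point of $X$, because $\ep_y^{(x)}\in p_w$. For $u\ne0$
the largest index $x$ is replaced by $y$ when $w(x)\le i<w(y)$, so this point
lies in $C_{w'}$. Therefore $C_w\subset\overline{C_{w'}}$ and
$\inv(w)<\inv(w')$.

\begin{lem}\label{lem:mutation}
Every nonmaximal pattern has a mutable pair. A pattern with $m$ full strings
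satisfies $\inv(w)\le k(N-k)-(k-m)$. The maximal cells are open in $X$, and
their union is dense.
\end{lem}

\begin{proof}
If $w$ is not maximal, the set $E=\{x:0<\ell(x)<N\}$ is nonempty, periodic and
preserved by $w$. Since $w$ is not decreasing on $E$, there are consecutive
elements $x<y$ of $E$ with $w(x)<w(y)$. Now $w(y)\in E$ and $w(y)<y$ give
$w(y)\le x$. Likewise $w(x)>x-N$ gives $w(x)\ge y-N$. So $(x,y)$ is mutable.

Repeated mutation thus leads to a maximal pattern, which proves density. Each
step increases $\inv$ and lengthens only one string, so at least $k-m$ steps
are needed. This proves the inequality. Finally, an orbit of largest dimension
is not in the closure of another orbit, so it is open.
\end{proof}

\subsection{The main object}
The symplectic form on $U$ is given by
\[
\omega\bigl(e_j^{(i)},e_{j'}^{(-i)}\bigr)=(-1)^{j+1}\delta_{j+j',N+1},
\]
all other pairs of graded pieces being orthogonal. The variety
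$X^{sp}=X(k,N)^{sp}$ consists of the $V\in X$ on which $\omega$ vanishes. We
put $C_w^{sp}=C_w\cap X^{sp}$ and call $w$ \emph{symplectic} if
$p_w\in X^{sp}$.

\section{Invariant forms}\label{sec:forms}

\subsection{Explicit description of the invariant forms}
Let $\cH$ be the vector space of skew-symmetric forms $h$ on $U$ which pair
$U^{(i)}$ only with $U^{(-i)}$ and satisfy $h(\tau a,b)=-h(a,\tau b)$. It
contains $\omega$.

\begin{lem}\label{lem:coordinates}
The elements of $\cH$ are the forms
$h(\ep_x^{(i)},\ep_y^{(-i)})=(-1)^ih_{x,y}$, where the scalars $h_{x,y}$,
$2\le x+y\le 2N$, are subject only to
\[
h_{x,y}=-h_{y,x}=h_{x+N,y-N},\qquad h_{x,y}=0\ \text{ if }x+y\le N .
\]
One has $\omega_{x,y}=(-1)^x\delta_{x+y,N+1}$.
\end{lem}

\begin{proof}
Apply $h(\tau a,b)=-h(a,\tau b)$ to $a=\ep_x^{(i)}$ and $b=\ep_y^{(-i-1)}$. If
$\tau a$ and $\tau b$ are both nonzero, the identity says that
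$(-1)^ih(\ep_x^{(i)},\ep_y^{(-i)})$ is unchanged when $i$ is replaced by $i+1$.
Call this number $h_{x,y}$. If exactly one of them is zero, it says that
$h_{x,y}=0$, and this case occurs precisely for $2\le x+y\le N$. The other two
relations express skew-symmetry and periodicity. The formula for $\omega$
follows from the definition of $\ep_x^{(i)}$.
\end{proof}

The relations force $h_{x,y}=0$ if $x\equiv y$. So $\cH$ has one coordinate for
each unordered pair of distinct strings, namely $h_{x,y}$ for representatives
with $N<x+y\le2N$.

\begin{dfn}
A \emph{link} of $w$ is an unordered pair of distinct strings having
representatives with $x+y>N$ and $w(x)+w(y)\le0$. Equivalently,
\begin{equation}\label{eq:link}
\ell(x)+\ell(y)\ge N+\langle x+y\rangle .
\end{equation}
The number of links is denoted by $c(w)$.
\end{dfn}

For $V\in X$, let $\cH_V\subset\cH$ be the subspace of forms vanishing on $V$.

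\begin{lem}\label{lem:links}
\textup{(1)} The subspace $\cH_{p_w}$ is defined by $h_{x,y}=0$ for all links.
Hence $\cH_V$ has codimension $c(w)$ for every $V\in C_w$, and $w$ is
symplectic if and only if $\ell(x)+\ell(1-x)\le N$ for all $x$.

\textup{(2)} At least $k-N+\ell(x)$ elements $y\in S_{-w(x)}$ satisfy $x+y>N$,
and each of them is linked to $x$ unless $y\equiv x$. A full string is in
exactly $k-1$ links.
\end{lem}

\begin{proof}
A form vanishes on $p_w$ when $h_{x,y}=0$ for all $i$, $x\in S_i$ and
$y\in S_{-i}$. Such a pair has $w(x)+w(y)\le0$, so either it is a link or
$h_{x,y}$ vanishes on all of $\cH$. Conversely, let $(x,y)$ represent a link
and put $i=w(x)$. Then $\ell(x)>0$ by \eqref{eq:link}, so $x\in S_i$. Also
$w(y)\le-i\le N-x<y$, so $y\in S_{-i}$. This describes $\cH_{p_w}$. The rest of
(1) follows from the linear action of $G$ on $\cH$ and the formula for
$\omega_{x,y}$.

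We have just seen that the strings linked to $x$ are represented by the
$y\in S_{-w(x)}$ with $y>N-x$ and $y\not\equiv x$. The elements of $S_{-w(x)}$
exceed $-w(x)$, so at most $N-\ell(x)$ of them are $\le N-x$. If $x$ is full,
none is, and exactly one is congruent to $x$.
\end{proof}

\subsection{Cell structure of the main object}

\begin{lem}\label{lem:submersion}
The map $\phi\colon G\to\cH$, $g\mapsto\omega(g\,\cdot\,,g\,\cdot\,)$, is a
submersion.
\end{lem}

\begin{proof}
Let $*$ denote the adjoint with respect to $\omega$. It preserves $\End(U)$,
since $\tau^*=-\tau$. The map $A\mapsto\omega(A\,\cdot\,,\cdot\,)$ identifies
the self-adjoint elements of $\End(U)$ with $\cH$, and then $\phi(g)=g^*g$. The
differential $\xi\mapsto g^*\xi+\xi^*g$ takes a given self-adjoint value $A$ at
$\xi=\frac12(g^*)^{-1}A$.
\end{proof}

\begin{thm}\label{thm:cells}
If $w$ is symplectic, then $C_w^{sp}$ is an affine space of dimension
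$\inv(w)-c(w)$. Otherwise it is empty.
\end{thm}

\begin{proof}
Let $\lambda(t)$ multiply $e_j^{(i)}$ by $t^j$. It rescales $\tau$ and
$\omega$, so it acts on $X$ and $X^{sp}$, and it fixes $p_w$. For $g\in G$, the
element $\lambda(t)g\lambda(t)^{-1}\in G$ has entries $t^{y-x}g_{x,y}$ and
tends to a diagonal element as $t\to0$. So $\lambda$ preserves $C_w$ and
contracts it to $p_w$. As $X^{sp}$ is closed, $C_w^{sp}$ is nonempty exactly
when $w$ is symplectic. Assume this is so.

The orbit map $\pi\colon G\to C_w$ is smooth and surjective. The form $\omega$
vanishes on $g\,p_w$ exactly when $\phi(g)$ vanishes on $p_w$, that is,
\[
\pi^{-1}(C_w^{sp})=\phi^{-1}(\cH_{p_w}).
\]
By Lemmas~\ref{lem:links} and \ref{lem:submersion}, the right side is smooth of
pure codimension $c(w)$ in $G$. Hence $C_w^{sp}$ is smooth of pure dimension
$d=\inv(w)-c(w)$. It is affine, being closed in $C_w$.

The contraction makes its coordinate ring $R$ nonnegatively graded, with
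$R_0=\bC$ and with $\mathfrak m=R_{>0}$ the ideal of $p_w$. By smoothness,
$\dim\mathfrak m/\mathfrak m^2=d$. Homogeneous lifts of a basis of this space
generate $R$, by induction on the degree. They embed $C_w^{sp}$ as a closed
subvariety of dimension $d$ in $\bC^d$, so $C_w^{sp}\cong\bC^d$.
\end{proof}

\begin{rem}\label{rem:orbit}
It is claimed in \cite[Proposition~3.9]{FLMP} that $C_w^{sp}$ is the orbit of
$p_w$ under the group $G^{sp}=\phi^{-1}(\omega)$. Take $k=1$, $N=4$ and
$(\ell(1),\dots,\ell(4))=(0,2,0,2)$. There are no links, so $C_w^{sp}=C_w$ is a
plane, with coordinates $g_{1,2}/g_{2,2}$ and $g_{3,4}/g_{4,4}$. For
$g\in G^{sp}$ we have
\[
0=\omega\bigl(g\ep_2^{(0)},g\ep_4^{(0)}\bigr)=g_{2,2}\,g_{3,4}-g_{1,2}\,g_{4,4}.
\]
So the orbit of $p_w$ lies in the diagonal of this plane.
\end{rem}

\section{Properties of the symplectic cells}\label{sec:properties}

\subsection{Maximal symplectic patterns}

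\begin{prop}\label{prop:maximal}
There are $\chi$ maximal symplectic patterns. Their cells $C_w^{sp}$ have
dimension $D$, and their closures are distinct irreducible components of
$X^{sp}$.
\end{prop}

\begin{proof}
A maximal pattern is a choice of $k$ full strings. It is symplectic when it
takes at most one from each of the $n$ pairs $\{x,1-x\}$, which gives
$2^k\binom nk$ choices. By \eqref{eq:link} its links are the $\binom k2$ pairs
of full strings. So $C_w^{sp}$ is irreducible of dimension $D$ by
Theorem~\ref{thm:cells}, and it is open in $X^{sp}$ by
Lemma~\ref{lem:mutation}.
\end{proof}

Call a cell $C_w^{sp}$ \emph{redundant} if it lies in the closure of its
complement in $X^{sp}$. Each component of $X^{sp}$ is the closure of a cell.
That cell contains a nonempty open subset of $X^{sp}$, so it is not redundant.
Consequently (b), (c) and (d) hold as soon as all nonmaximal cells are
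redundant.

\begin{lem}\label{lem:rank}
Every pattern has $c(w)\le\binom k2$. If $w$ is symplectic and nonmaximal and
$c(w)=\binom k2$, then $C_w^{sp}$ is redundant.
\end{lem}

\begin{proof}
The restriction maps $\cH\to\bigoplus_i(V_i\otimes V_{-i})^*$ form a morphism
of vector bundles on $X$, with kernel $\cH_V$ at $V$. Its rank is $c(w)$ on
$C_w$, and is $\binom k2$ on the dense union of the maximal cells. The
inequality follows by semicontinuity.

Suppose equality holds and $V\in C_w^{sp}$. In the classical topology, choose
points $V^r$ of maximal cells tending to $V$. The rank is constant near $V$, so
there are $h^r\in\cH_{V^r}$ tending to $\omega$. By Lemma~\ref{lem:submersion},
for large $r$ we can write $h^r=\phi(g^r)$ with $g^r\to1$. The points $g^rV^r$
lie in maximal cells of $X^{sp}$ and tend to $V$.
\end{proof}

\subsection{The Lagrangian case}

\begin{prop}\label{prop:lagrangian}
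If $k=n$, every nonmaximal cell is redundant.
\end{prop}

\begin{proof}
Let $w$ be symplectic and nonmaximal, and let $g\,p_w\in X^{sp}$. Then $A=g^*g$
maps $p_w$ into $p_w^\perp=p_w$. Being invertible, $A$ has a square root $B$
which is a polynomial in $A$. This $B$ is a self-adjoint element of $G$ fixing
$p_w$, so $gB^{-1}\in G^{sp}$ sends $p_w$ to $g\,p_w$. Thus $G^{sp}$ is
transitive on $C_w^{sp}$, and it suffices to move $p_w$ out of $C_w$ inside
$X^{sp}$.

Put $\bar x=N+1-x$. The lengths have average $n$, so the inequalities
$\ell(x)+\ell(\bar x)\le N$ are equalities. This means $w(\bar x)=1-w(x)$.
Choose a mutable pair $(x,y)$. By \eqref{eq:mutable}, $(\bar y,\bar x)$ is
mutable too. Perform both modifications \eqref{eq:deform}:
\[
\eta_x=\ep_x+u\,\ep_y,\qquad
\eta_{\bar y}=\ep_{\bar y}+v\,\ep_{\bar x},\qquad v=-(-1)^{x+y}u .
\]
If $y\equiv\bar x$, then $x+y$ is odd and the two modifications are one and the
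same. Otherwise they involve four distinct strings. In both cases we get a
curve in $X$ which passes through $p_w$ and lies outside $C_w$ for $u\neq0$.

The added term $u\,\ep_y$ pairs under $\omega$ only with $\ep_{\bar y}$, which
occurs only in $\eta_{\bar y}$. Likewise $v\,\ep_{\bar x}$ pairs only with
$\ep_x$, which occurs only in $\eta_x$. So the only pairings to check are
\[
\omega\bigl(\eta_x^{(i)},\eta_{\bar y}^{(-i)}\bigr)
=(-1)^i\bigl((-1)^yu+(-1)^xv\bigr)=0 .
\]
Hence the curve lies in $X^{sp}$.
\end{proof}

\subsection{The case $k=2$}
By Lemma~\ref{lem:rank}, only patterns without links remain to be treated. We
first reduce them to patterns with four nonempty strings.

\begin{lem}\label{lem:two}
Let $k=2$ and $c(w)=0$. There are disjoint increasing sequences of integers
$(a_r)_{r\in\bZ}$ and $(b_s)_{s\in\bZ}$, with $a_{r+2}=a_r+N$ and
$b_{s+2}=b_s+N$, having the following properties.
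\begin{enumerate}
\item One has $a_r+b_s\le0$ if and only if $r+s\le0$.
\item Let $w'$ send $a_r$ to $a_{r-1}$ and $b_s$ to $b_{s-1}$, and fix all
other integers. Then $C_w\subset\overline{C_{w'}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S_t=\{\alpha_t<\beta_t\}$ and $w(S_t)=\{\gamma_t<\delta_t\}$. Both
$\alpha_t$ and $\beta_t$ are nondecreasing in $t$.

We claim that $\beta_i=-i$ or $\gamma_i=-i$ for some $i$. Let $j$ be least with
$j+\beta_j\ge0$. If equality holds, take $i=j$. Otherwise
$\beta_{j-1}\le-j<\beta_j$, so $S_j=\{\beta_{j-1},\beta_j\}$ and
$w(\beta_j)=j$. Put $i=-j$. Then $j<\beta_{j-1}\le i<\beta_j$, so
$\beta_j\in S_i$. The other element of $S_i$ exceeds $i$ and so is not in
$S_j$. Its image under $w$ therefore exceeds $j$. Hence $\gamma_i=j=-i$.

Fix such an $i$ and omit it from the notation, so that
$\gamma<\delta\le i<\alpha<\beta$.
\begin{itemize}
\item If $\beta=-i$, then $\delta+\beta\le0<\alpha+\beta$. Since
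$(\alpha,\beta+N)$ does not give a link, $\delta+\gamma+N>0$. Put
$(b_{-1},b_0,b_1)=(\gamma,\beta,\gamma+N)$.
\item If $\gamma=-i$, then $\delta+\gamma\le0<\alpha+\gamma$. Since
$(\alpha,\beta)$ does not give a link, $\alpha+\beta\le N$. Put
$(b_{-1},b_0,b_1)=(\beta-N,\gamma,\beta)$.
\end{itemize}
In both cases the inequalities give $\beta<\gamma+N$. Put
$(a_0,a_1)=(\delta,\alpha)$ and extend periodically. The sequences are
increasing and disjoint because $\gamma<\delta<\alpha<\beta<\gamma+N$. Together
with $\alpha+\gamma<\delta+\beta$, the inequalities above show that $a_0+b_0$
and $a_1+b_{-1}$ are $\le0$, while $a_0+b_1$ and $a_1+b_0$ are positive.
Periodicity and monotonicity give (1).

For (2) we apply Theorem~\ref{thm:typeA}. The set $S'_t$ consists of the first
term of each sequence exceeding $t$. No term $z$ of the sequences is fixed by
$w$, so $\alpha_t\le\alpha_{z-1}=z$ whenever $z>t$. Thus
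$\alpha_t\le\min S'_t$. It remains to check $\beta_t\le\max S'_t$ for
$\alpha-N\le t<\alpha$. If $\gamma\le t<\alpha$, then $\beta\in S'_t$ and
$\beta_t\le\beta_{\alpha-1}=\beta$. If $\alpha-N\le t<\gamma$, then
$\delta\in S'_t$. Here $\beta_t>\delta$ would imply
$\beta_t\in S_\delta=\{\alpha,\beta\}$, which is impossible since
$w(\beta_t)\le t<\gamma$.
\end{proof}

\begin{prop}\label{prop:two}
If $k=2$ and $c(w)=0$, then $C_w^{sp}$ is redundant.
\end{prop}

\begin{proof}
Take $w'$ as in Lemma~\ref{lem:two}. The pairs $(a_1,a_2)$ and $(b_1,b_2)$ are
mutable for $w'$ and involve different strings. Performing both modifications
\eqref{eq:deform} gives points $V(u,v)=L\oplus M$ of $X$, where
\begin{align*}
L_t&=\Span\{\ep_{a_{r+1}}+u_r\,\ep_{a_{r+2}}\}&&(a_r\le t<a_{r+1}),\\
M_t&=\Span\{\ep_{b_{s+1}}+v_s\,\ep_{b_{s+2}}\}&&(b_s\le t<b_{s+1}).
\end{align*}
Here $u_r=u$ and $v_s=v$ for even indices, and both vanish for odd indices. We
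have $V(0,0)=p_{w'}$, and $V(u,v)\notin C_{w'}$ for $(u,v)\ne(0,0)$.

Let $h\in\cH$. It vanishes on $L$ and on $M$, by Lemma~\ref{lem:rank} applied
to $X(1,N)$. By Lemmas~\ref{lem:coordinates} and \ref{lem:two}(1),
$h_{a_r,b_s}=0$ whenever $r+s\le2$. The indices occurring in $L_t$ and $M_{-t}$
satisfy $a_r+b_s\le0$, that is, $r+s\le0$. So $h(L_t,M_{-t})$ can be nonzero
only if $r$ and $s$ are even and $r+s=0$. By periodicity, $h$ vanishes on
$V(u,v)$ whenever the single equation
\begin{equation}\label{eq:one}
u\,h_{a_2,b_1}+v\,h_{a_1,b_2}+uv\,h_{a_2,b_2}=0
\end{equation}
holds. The origin is a solution for every $h$, so $C_{w'}\subset X^{sp}$. If
$w\ne w'$, this and Lemma~\ref{lem:two}(2) prove the claim.

If $w=w'$, take $g\in G$ and $h=\phi(g)$. One equation in two variables has no
isolated solution. So the points $gV(u,v)$, with $(u,v)\ne(0,0)$ solving
\eqref{eq:one}, lie in $X^{sp}\setminus C_w$ and accumulate at $g\,p_w$.
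\end{proof}

\begin{thm}\label{thm:positive}
If $k\le2$ or $k=n$, then \textup{(b)}, \textup{(c)} and \textup{(d)} hold.
\end{thm}

\begin{proof}
All nonmaximal cells are redundant. For $k=1$ this is Lemma~\ref{lem:rank}. For
$k=2$ it is Lemma~\ref{lem:rank} together with Proposition~\ref{prop:two}. For
$k=n$ it is Proposition~\ref{prop:lagrangian}.
\end{proof}

\section{Top dimensional cells}\label{sec:top}

\subsection{Large nonmaximal cells}
The first counterexample can be checked without the dimension formula.

\begin{example}\label{ex:38}
Let $k=3$ and $N=8$, so that $D=12$ and $\chi=32$. Put
$F_j=\Span\{e_j,\dots,e_8\}$, so that $F_j^\perp=F_{10-j}$, and regard $\tau$
as an operator on $\bC^8$. Let $Z\subset X(3,8)$ be defined by $V_3=V_7=F_6$.
The conditions on $V_0,V_1,V_2$ say that
\[
F_7\subset V_0\subset\tau^{-1}V_1\subset\tau^{-2}V_2\subset F_3
\]
is a complete flag in $F_3/F_7$. The same holds for $V_4,V_5,V_6$. So $Z$ is a
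product of two complete flag varieties of $\bC^4$, and $\dim Z=12$.

Every point of $Z$ is isotropic. Indeed, $V_0$ and $V_4$ are each spanned by
$F_7$ and one vector of $F_7^\perp$. The spaces $V_1$ and $V_5$ lie in
$F_4=V_7^\perp=V_3^\perp$, and $V_2$ and $V_6$ lie in $F_5=F_5^\perp$. Finally,
all $V_i$ lie in $F_3$, so $Z$ meets no maximal cell. Thus $Z$ lies in none of
the $32$ components of Proposition~\ref{prop:maximal}, and (d) fails.
\end{example}

Define the \emph{excess} of a symplectic pattern by
\[
e(w)=\dim C_w^{sp}-D=\inv(w)-c(w)-D .
\]

\begin{lem}\label{lem:family}
For $k\ge3$ and $n=2k-2$ there is a nonmaximal symplectic pattern of excess
$k(k-3)/2$. For $(k,n)=(5,6)$ there is one of excess $1$.
\end{lem}

\begin{proof}
For $n=2k-2$, define $w$ by $w(x+n)=w(x)+n$ and
\[
w(x)=x\quad(2-k\le x<0),\qquad w(x)=1-k-x\quad(0\le x\le k-1).
\]
It maps the block $[2-k,k-1]$ of $n$ integers onto its translate by $-k$, and
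its nonzero lengths lie in $[k-1,3k-3]$. So it is a nonmaximal $(k,N)$-pattern.
Inversions occur only inside blocks, and
\[
\inv(w)=2\Bigl(\binom k2+k(k-2)\Bigr)=D+\frac{k(k-3)}2 .
\]
Suppose that $x=x_0+pn$ and $y=y_0+qn$ represent a link, with
$x_0,y_0\in[0,k-1]$. Then $\sigma=x_0+y_0\le n$, and
\[
\sigma+(p+q)n>2n,\qquad (p+q-1)n-\sigma\le0 .
\]
These force $p+q=2$ and $\sigma=n$. Then $x_0=y_0$ and $p-q$ is even, so
$x\equiv y$, a contradiction. Thus $c(w)=0$, and in particular $w$ is
symplectic.

For $(k,n)=(5,6)$, let $w(x)=8-x$ for $4\le x\le9$ and $w(x+6)=w(x)+6$. Then
$\inv(w)=2\binom62=30$. The links are $\{1,3\}$, $\{2,3\}$, $\{7,9\}$ and
$\{8,9\}$ (see Appendix~\ref{app}). None has sum $\equiv1$, so $w$ is
symplectic. Its excess is $30-4-25=1$.
\end{proof}

\begin{lem}\label{lem:insert}
A nonmaximal symplectic pattern for $(k,n)$ gives nonmaximal symplectic
patterns of the same excess for $(k,n+1)$ and for $(k+1,n+1)$.
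\end{lem}

\begin{proof}
Define an increasing map $\iota\colon\bZ\to\bZ$ by $\iota(x)=x+1$ on $[1,N]$
and $\iota(x+N)=\iota(x)+N+2$. It satisfies $\iota(1-x)=1-\iota(x)$, and it
misses the residues $0$ and $1$ modulo $N+2$. Put $\tilde w=\iota w\iota^{-1}$
on its image. Make the new string $1$ empty and the new string $0$ either empty
or full. This is a $(\tilde k,N+2)$-pattern, with $\tilde k=k$ or $k+1$
respectively.

The link conditions can be written as $x\ge(1-y)+N$ and $w(x)<1-w(y)$. So
$\iota$ preserves the links among the old strings, and it clearly preserves
their inversions. It also preserves the pairs $\{x,1-x\}$, and the new pair
$\{0,1\}$ is not a link. Hence $\tilde w$ is symplectic and nonmaximal.

An empty string $x$ is in exactly $\tilde k$ inversions, one for each element
of $\tilde S_x$, and in no link. A full string $y$ is in exactly $N+2-\tilde k$
inversions, one for each element of $[y-N-1,y]\setminus\tilde S_{y-N-2}$, and
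in $\tilde k-1$ links. In the first case, therefore, $\inv-c$ grows by
\[
2k=D(k,n+1)-D(k,n).
\]
In the second case the two new strings share one inversion, and $\inv-c$ grows
by
\[
N+1-k=D(k+1,n+1)-D(k,n).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:components}
If $3\le k<n$, then \textup{(b)} and \textup{(d)} are both false.
\end{thm}

\begin{proof}
Lemma~\ref{lem:family} for $(3,4)$ and Lemma~\ref{lem:insert} give a nonmaximal
cell $C_w^{sp}$ of dimension $D$. The maximal cells of $X^{sp}$ have dimension
$D$, so some cell of largest dimension in $X^{sp}$ is nonmaximal. By
Lemma~\ref{lem:mutation}, it does not come from a cell of largest dimension of
$X$. So (b) fails. The boundaries of the maximal cells have dimension less than
$D$, so the $\chi$ components of Proposition~\ref{prop:maximal} do not cover
$C_w^{sp}$. So (d) fails.
\end{proof}

\subsection{Dimension of the main object}

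\begin{lem}\label{lem:bound}
A symplectic pattern with $k-j$ full strings has $e(w)\le j(j-3)/2$.
\end{lem}

\begin{proof}
Put $m=k-j$. Each full string is in $k-1$ links, so
\[
c(w)\ge m(k-1)-\binom m2=\binom k2-\binom j2 .
\]
Lemma~\ref{lem:mutation} gives $\inv(w)\le k(N-k)-j$. Subtracting proves the
claim.
\end{proof}

\begin{lem}\label{lem:45}
For $(k,n)=(4,5)$ no symplectic pattern has positive excess.
\end{lem}

\begin{proof}
Here $D=18$. Suppose $\inv(w)-c(w)\ge19$. By Lemma~\ref{lem:bound} there is no
full string, so $\inv(w)\le20$ by Lemma~\ref{lem:mutation}, and $c(w)\le1$. By
Lemma~\ref{lem:links}(2), a string of length $\ell$ is in at least $\ell-7$
links. So all lengths are at most $8$.

If all lengths are at most $L\le8$, then $w_L(x)=w^{-1}(x)-L$ is an
$(L-4,10)$-pattern with $\inv(w_L)=\inv(w)$. Its length at $w(x)$ is
$L-\ell(x)$, so it has no full string. For $L=7$, Lemma~\ref{lem:mutation}
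would give $\inv(w)\le21-3=18$. Hence the length $8$ occurs, $c(w)=1$ and
$\inv(w)=20$.

We claim that any five consecutive integers include an empty string of $w_8$.
Otherwise their lengths for $w_8$ lie in $[1,8]$. The length increases by at
least $2$ at each descent of $w_8$, so there cannot be four descents in a row.
Thus two of the five integers satisfy $w_8(z)<w_8(z+1)$, and $(z,z+1)$ is
mutable. The mutated pattern has lengths at most $9$ and at least $21$
inversions, contradicting Lemma~\ref{lem:mutation}.

So any five consecutive strings of $w$ include one of length $8$. Each string
of length $8$ belongs to the unique link. There are therefore exactly two of
them, $x$ and $x+5$, and they are linked. By \eqref{eq:link}, the odd number
$\langle2x+5\rangle$ is at most $6$. It is not $1$, since $w$ is symplectic.
Hence $\langle2x\rangle\in\{8,10\}$.

By Lemma~\ref{lem:links}(2), at least two elements $y\in S_{-w(x)}$ have
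$x+y>10$. If one were congruent to $x$, then $w(x)+w(y)\le0$ would give
$16\ge10+\langle2x\rangle$, which is false. So $x$ is in two links, a
contradiction.
\end{proof}

\begin{thm}\label{thm:dimension}
One has $\dim X^{sp}=D$ if $k\le3$, $k=n$ or $(k,n)=(4,5)$, and $\dim X^{sp}>D$
otherwise. If $k\ge3$ and $n\ge2k-2$, then $\dim X^{sp}=D+k(k-3)/2$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:maximal} gives $\dim X^{sp}\ge D$. Equality in the three
listed cases follows from Lemma~\ref{lem:bound}, Theorem~\ref{thm:positive} and
Lemma~\ref{lem:45}, respectively.

Every other pair has $k=4$ and $n\ge6$, or else $5\le k<n$. It is reached from
$(4,6)$ or from $(5,6)$ by the two steps of Lemma~\ref{lem:insert}. At both
starting pairs, Lemma~\ref{lem:family} supplies a pattern of positive excess.

For $k\ge3$ and $n\ge2k-2$, the same two lemmas give a pattern of excess
$k(k-3)/2$. No pattern has larger excess, by Lemma~\ref{lem:bound}.
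\end{proof}

\appendix
\section{Numerical data}\label{app}

The $(5,12)$-pattern of Lemma~\ref{lem:family} has lengths
\[
(\ell(1),\dots,\ell(12))=(6,8,10,0,2,4,6,8,10,0,2,4).
\]
By \eqref{eq:link}, a pair is a link when
$\ell(x)+\ell(y)-12\ge\langle x+y\rangle$. The table lists all pairs for which
the left side is positive.
\[
\begin{array}{l|c|c|c}
\{x,y\}&\ell(x)+\ell(y)-12&\langle x+y\rangle&\text{link}\\ \hline
\{3,9\}&8&12&\text{no}\\
\{2,3\},\{8,9\}&6&5&\text{yes}\\
\{2,9\},\{3,8\}&6&11&\text{no}\\
\{1,3\},\{7,9\}&4&4&\text{yes}\\
\{1,9\},\{3,7\},\{2,8\}&4&10&\text{no}\\
\{1,2\},\{7,8\},\{3,12\},\{6,9\}&2&3&\text{no}\\
\{1,8\},\{2,7\},\{3,6\},\{9,12\}&2&9&\text{no}
\end{array}
\]

\end{document}
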